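# Angular Analysis of $B\to D^*\ell\bar\nu_\ell$: $|V_{cb}|$ for Arbitrary Dimension-Six New Physics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine $|V_{cb}|$ from $B\to D^*\ell\bar\nu_\ell$ without assuming the Standard Model (SM). For massless leptons we construct two linear combinations of measured angular moments that enclose $|V_{cb}C_{V_L}|^2$ for all complex, lepton-dependent values of the five dimension-six Wilson coefficients. Both become equalities in the SM, and neither involves a longitudinal or scalar form factor. Published Belle, Belle II and lattice results give $0.0360\le|V_{cb}C_{V_L}|\le0.0403$ at 68% confidence, neglecting correlations among the inputs. This interval is about half as wide as the existing all-operator determination. Without right-handed currents we find $0.0395(12)$ for arbitrary scalar and tensor couplings. We also show that the SM result $0.03997(71)$ of Bordone, Heald and Jüttner contains a normalisation bias that can be removed in closed form. The corrected value is $0.04028(71)$, or $0.04081(71)$ with an updated branching fraction.

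## 1 Introduction

The CKM matrix element $|V_{cb}|$ is measured in inclusive and exclusive $b\to c\ell\bar\nu_\ell$ decays. The inclusive value, $0.04197(48)$ [1], lies above most exclusive ones, a discrepancy known as the $|V_{cb}|$ puzzle. Both extractions normally assume the SM. Since $|V_{cb}|$ is an input to many searches for new physics (NP), it is important to know how well it is determined without that assumption.

Bordone, Heald and Jüttner [2] recently combined the Belle angular coefficients for $B\to D^*\ell\bar\nu_\ell$ [3] with three lattice QCD (LQCD) calculations [4–6]. They obtained $|V_{cb}|=0.03997(71)$ in the SM and, in separate fits, constraints on NP. Their NP fits leave $|V_{cb}|$ undetermined. Beyond the SM the measurable quantity is

$$\widetilde V_{cb}=V_{cb}\,C_{V_L},$$

where $C_{V_L}$ is the coefficient of the SM operator.

Exclusive fits have extracted this quantity for restricted sets of operators [7–10]. LHCb has since constrained the ratios of Wilson coefficients simultaneously in the muon channel, without measuring the normalisation [11]. The only determination we know with all complex coefficients free is the inclusive fit of Carvunis et al. [12],

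$$|\widetilde V_{cb}|=\left(35.3^{+4.4}_{-3.6}\right)\times10^{-3}. \tag{1.1}$$

In this work we eliminate the NP contributions algebraically. We build on several known facts:

- The one-dimensional angular distributions contain only a few independent moments [13, 14].
- The transverse rate is sensitive to tensor currents [8].
- The forward–backward asymmetry probes right-handed currents [15].
- The angular coefficients obey relations that tensor and scalar operators violate [16, 17].

The new ingredient is a pair of exact inequalities that turn these moments into a determination of $|\widetilde V_{cb}|$. They give

$$0.0360\le|\widetilde V_{cb}|\le0.0403\qquad(68\%\text{ CL}) \tag{1.2}$$

with no restriction on the Wilson coefficients. For the leptoquark and colourless mediators considered in Ref. [2], in any combination, we obtain an equality and find $0.0395(12)$. We also correct the SM result of Ref. [2] for the d'Agostini bias [18]. We do not reduce the SM uncertainty or improve the limits on the Wilson coefficients themselves. All numbers follow by direct arithmetic from published tables, and no new fit is performed.

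Section 2 fixes the notation and Section 3 contains the derivations. Sections 4 and 5 present the results within and beyond the SM. The form-factor integrals are evaluated in Appendix A.

## 2 Angular Coefficients in $B\to D^*(\to D\pi)\ell\bar\nu_\ell$ Decays

We use the dimension-six Lagrangian with left-handed neutrinos and coefficients $C_{V_L},C_{V_R},C_{S_L},C_{S_R},C_T$, normalised as in Ref. [2]. The angular coefficients $J_i(w)$ also follow that reference, except that we absorb $V_{cb}$ into the amplitudes. With $\bar J_i=\int J_i\,dw$, the total rate is

$$\Gamma=\frac K8\left(6\bar J_{1s}+3\bar J_{1c}-2\bar J_{2s}-\bar J_{2c}\right),\qquad K=\frac{\eta_{\rm EW}^2G_F^2m_Bm_{D^*}^2}{48\pi^3}. \tag{2.1}$$

For a massless lepton, the vector operators generate amplitudes $H_\pm$ and $H_0$. The tensor and pseudoscalar operators generate amplitudes $\mathcal T_\pm$, $\mathcal T_0$ and $\mathcal P$ with the opposite lepton helicity. The two sets do not interfere, and the coefficients we need are [16, 19]

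$$
\begin{aligned}
J_{1s}&=\tfrac12F\sum_\pm\left(3|H_\pm|^2+|\mathcal T_\pm|^2\right), &
J_{1c}&=2F\left(|H_0|^2+|\mathcal T_0|^2+2|\mathcal P|^2\right),\\
J_{2s}&=\tfrac12F\sum_\pm\left(|H_\pm|^2-|\mathcal T_\pm|^2\right), &
J_{2c}&=-2F\left(|H_0|^2-|\mathcal T_0|^2\right),\\
J_{6s}&=2F\left(|H_-|^2-|H_+|^2\right), &
J_{6c}&=-8F\,{\rm Re}\,\mathcal T_0\mathcal P^*,\\
J_3&=-2F\,{\rm Re}\left(H_+H_-^*-\mathcal T_+\mathcal T_-^*\right).
\end{aligned}\tag{2.2}
$$

Here $F=\sqrt{w^2-1}\,q^2/m_B^2$. The transverse amplitudes are

$$H_\pm=V_{cb}\left[(C_{V_L}-C_{V_R})f\mp(C_{V_L}+C_{V_R})G\right],\qquad \mathcal T_\pm=V_{cb}C_T(\tau_2\pm\tau_1), \tag{2.3}$$

up to an overall sign of $\mathcal T_\pm$. In terms of the standard form factors $f,g,T_1,T_2$,

$$G=m_Bm_{D^*}\sqrt{w^2-1}\,g,\qquad \tau_1=\frac{8m_Bm_{D^*}\sqrt{w^2-1}}{\sqrt{q^2}}\,T_1,\qquad \tau_2=\frac{4(m_B^2-m_{D^*}^2)}{\sqrt{q^2}}\,T_2 .$$

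We treat $H_0$, $\mathcal T_0$ and $\mathcal P$ as arbitrary complex functions of $w$. The form factors $\mathcal F_1$, $\mathcal F_2$ and $T_{23}$ are therefore never needed.

## 3 Analysis Framework

### 3.1 Determination of $|V_{cb}|$ beyond the SM

The $\cos\theta_v$ distribution measures the longitudinal fraction $F_L$, and the $\chi$ distribution measures the $\cos2\chi$ coefficient $A_{1c}$. The $\cos\theta_\ell$ distribution measures $A_{\rm FB}$ and a parameter $\eta'$ that describes its even part. With the definitions of Ref. [14], these give four rates:

$$
\begin{aligned}
\Gamma_T&\equiv\Gamma\,(1-F_L)=\tfrac K4\left(3\bar J_{1s}-\bar J_{2s}\right),\\
\Gamma_\chi&\equiv-2\Gamma A_{1c}=-K\bar J_3,\\
\Gamma_\ell&\equiv\Gamma\,\frac{\eta'}{1+\eta'}=\tfrac K4\left(2\bar J_{1s}+2\bar J_{2s}+\bar J_{1c}+\bar J_{2c}\right),\\
\Gamma_{\rm FB}&\equiv\tfrac43\Gamma A_{\rm FB}=\tfrac K4\left(2\bar J_{6s}+\bar J_{6c}\right).
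\end{aligned}\tag{3.1}
$$

The hadronic input consists of the integrals

$$I_f=2K\!\int\! Ff^2dw,\quad I_g=2K\!\int\! FG^2dw,\quad I_6=4K\!\int\! FfG\,dw,\quad I_{1,2}=K\!\int\! F\tau_{1,2}^2\,dw, \tag{3.2}$$

and the ratios

$$\rho=2\,\frac{I_2-I_1}{I_2+I_1},\qquad b=\frac{I_6}{4}\left(\frac{1-\rho}{I_f}+\frac{1+\rho}{I_g}\right). \tag{3.3}$$

We form the combinations

$$S=\frac{\Gamma_T+\Gamma_\chi}{4I_f}+\frac{\Gamma_T-\Gamma_\chi}{4I_g},\qquad D_\pm=\frac{\Gamma_{\rm FB}\pm(\Gamma_\ell-\Gamma_T)}{I_6}. \tag{3.4}$$

Our main result is that, if $b>1$, then for all values of the Wilson coefficients

$$\boxed{\;X_-\equiv\frac{b\,D_--S}{b-1}\;\le\;|\widetilde V_{cb}|^2\;\le\;\frac{S+D_+}{2}\equiv X_+\;} \tag{3.5}$$

The condition $b>1$ involves form factors only and is checked in Section 3.3.

To derive Equation (3.5), write $X=|\widetilde V_{cb}|^2$ and $Y=|V_{cb}C_{V_R}|^2$, and define

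$$A=|V_{cb}(C_{V_L}-C_{V_R})|^2,\qquad B=|V_{cb}(C_{V_L}+C_{V_R})|^2 ,$$

so that $A+B=2(X+Y)$. Equation (2.3) gives

$$\sum_\pm|H_\pm|^2=2(Af^2+BG^2),\qquad {\rm Re}\,H_+H_-^*=Af^2-BG^2,\qquad |H_-|^2-|H_+|^2=4(X-Y)fG .$$

The scalar and tensor operators enter the four rates only through three non-negative numbers,

$$t=|V_{cb}C_T|^2(I_1+I_2),\qquad n_\pm=\frac K2\int F\,|\mathcal T_0\pm\mathcal P|^2\,dw .$$

Inserting Equation (2.2) into Equation (3.1), we find that $H_0$ cancels and

$$
\begin{aligned}
\Gamma_T&=I_fA+I_gB+t, & \Gamma_\ell&=I_fA+I_gB+n_++n_-,\\
\Gamma_\chi&=I_fA-I_gB-\rho\,t,\qquad & \Gamma_{\rm FB}&=I_6(X-Y)+n_--n_+ .
\end{aligned}\tag{3.6}
$$

It follows that

$$S=X+Y+\frac{b\,t}{I_6},\qquad D_+=X-Y+\frac{2n_--t}{I_6},\qquad D_-=X-Y+\frac{t-2n_+}{I_6},$$

and therefore

$$X_+-X=\frac{2n_-+(b-1)\,t}{2I_6},\qquad X-X_-=\frac{(b+1)\,Y+2b\,n_+/I_6}{b-1}. \tag{3.7}$$

Both right-hand sides are non-negative, which proves Equation (3.5).

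No expansion in the Wilson coefficients has been made. Both remainders vanish in the SM, so for SM data the interval shrinks to a point as the uncertainties decrease. The upper bound $X_+$ does not depend on the value of $\rho$.

Equation (3.6) is linear in $A,B,X,Y,t,n_\pm$. The inequalities therefore survive sums over neutrino flavours and averages over $\ell=e,\mu$ with different coefficients. In that case $X$ denotes the corresponding average of $|\widetilde V_{cb}|^2$.

None of the mediators $H'$, $W'$, $S_{1,3}$, $R_2$, $U_{1,3}$ listed in Ref. [2] generates $C_{V_R}$. For $C_{V_R}=0$ we have $A=B=X$, and the first column of Equation (3.6) gives

$$|\widetilde V_{cb}|^2=X_0\equiv\frac{\Gamma_\chi+\rho\,\Gamma_T}{(1+\rho)I_f-(1-\rho)I_g},\qquad |\widetilde V_{cb}|^2\le X_T\equiv\frac{\Gamma_T}{I_f+I_g}. \tag{3.8}$$

These relations hold for arbitrary $C_{S_L}$, $C_{S_R}$ and $C_T$.

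If the individual angular coefficients are used, an equality is available even with $C_{V_R}\neq0$. Let hats and the superscript $(n)$ denote integrals over a $w$ bin. Then

$$\tfrac K2\left(\hat J_{1s}+\hat J_{2s}\right)=I_f^{(n)}A+I_g^{(n)}B,\qquad \tfrac K2\,\hat J_{6s}=I_6^{(n)}(X-Y). \tag{3.9}$$

Two bins with different $I_g^{(n)}/I_f^{(n)}$ determine $A$ and $B$, and $X=(A+B)/4+(X-Y)/2$ follows without any tensor form factor. Our numerical results use Equations (3.5) and (3.8), which can also draw on the larger untagged data samples.

### 3.2 Fits with a Common Normalisation

The nominal ("Type-A") SM fit of Ref. [2] compares the data $\mathbf y=\Gamma^{\rm exp}\boldsymbol{\mathcal J}^{\rm exp}$ with $x\mathbf v$. Here $\boldsymbol{\mathcal J}^{\rm exp}$ collects the normalised angular coefficients, $x=|V_{cb}|^2$, and $\mathbf v$ is the LQCD prediction. Let $\varepsilon$ be the relative uncertainty of $\Gamma^{\rm exp}$. Propagating errors at the measured values gives the covariance

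$$\mathsf C(x)=\mathsf M(x)+\varepsilon^2\,\mathbf y\mathbf y^{\intercal},\qquad \mathsf M(x)=\mathsf E+x^2\mathsf L . \tag{3.10}$$

The matrix $\mathsf E$ comes from the normalised coefficients and $\mathsf L$ from LQCD. We take $\mathsf M$ to be positive definite.

The last term in $\mathsf C$ depends on the data and biases the fit downwards. D'Agostini computed this effect for an average [18], and its importance for $|V_{cb}|$ has been stressed in Refs. [8, 20, 21]. Here we show how to undo it from the published output of an iterated fit, without access to the data.

Let $x_A$, $\sigma_A$ and $\chi_A^2$ be the estimate, standard error and $\chi^2$ of the iterated fit at convergence. Let $\hat x(x)$, $s(x)$ and $Q(x)$ be the same quantities for a least-squares fit with the fixed covariance $\mathsf M(x)$. Then

$$\hat x(x_A)=\kappa\,x_A,\qquad \kappa=\frac1{1-\varepsilon^2\chi_A^2}. \tag{3.11}$$

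To see this, evaluate all matrices at $x_A$. By definition $\mathbf v^\intercal\mathsf M^{-1}\mathbf v=1/s^2$ and $\mathbf v^\intercal\mathsf M^{-1}\mathbf y=\hat x/s^2$. Set $c=\mathbf y^\intercal\mathsf M^{-1}\mathbf y=Q+\hat x^2/s^2$ and $d=1+\varepsilon^2c$. The Sherman–Morrison formula gives

$$\mathbf v^\intercal\mathsf C^{-1}\mathbf y=\frac{\hat x}{s^2d},\qquad \mathbf v^\intercal\mathsf C^{-1}\mathbf v=\frac{1+\varepsilon^2Q}{s^2d},\qquad \mathbf y^\intercal\mathsf C^{-1}\mathbf y=\frac cd .$$

With $\kappa=1+\varepsilon^2Q$, we obtain

$$x_A=\frac{\hat x}{\kappa},\qquad \chi_A^2=\frac Q\kappa,\qquad \sigma_A^2=s^2+\kappa\,\varepsilon^2x_A^2 . \tag{3.12}$$

Solving the second relation for $\kappa$ gives Equation (3.11). Since $Q\approx N_{\rm dof}$, the bias is present even in a good fit and grows with the number of bins.

The standard remedy replaces $\mathbf y\mathbf y^\intercal$ by $x^2\mathbf v\mathbf v^\intercal$ in Equation (3.10) [22]. A term proportional to $\mathbf v\mathbf v^\intercal$ leaves the least-squares estimate unchanged. The corrected iterated fit therefore solves $x_*=\hat x(x_*)$ and has variance $s^2+\varepsilon^2x_*^2$. Its solution can also be enclosed using published numbers:

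$$\frac{\kappa-1}{1+k}\le\frac{x_*}{x_A}-1\le\frac{\kappa-1}{1-k},\qquad k^2=\kappa\chi_A^2\left(\frac{\sigma_A^2}{x_A^2}-\kappa\varepsilon^2\right), \tag{3.13}$$

provided $k<1$.

For the derivation, let $\mathbf r=\mathbf y-\hat x\mathbf v$. Differentiating $\hat x$ and using $\mathbf v^\intercal\mathsf M^{-1}\mathbf r=0$ gives

$$\hat x'(x)=-\frac{s^2}{x}\,\mathbf v^\intercal\mathsf M^{-1}\left(x^2\mathsf L-\mathsf E\right)\mathsf M^{-1}\mathbf r .$$

Because $-\mathsf M\le x^2\mathsf L-\mathsf E\le\mathsf M$, the Cauchy–Schwarz inequality yields $|\hat x'|\le s\sqrt Q/x$. As $x$ increases, $\mathsf M$ increases and $\mathsf M/x^2$ decreases, so neither $Q$ nor $s/x$ can grow. Equation (3.12) then gives $|\hat x'|\le k$ for all $x\ge x_A$.

The function $\hat x(x)-x$ thus starts at $(\kappa-1)x_A$ and falls with slope between $-1-k$ and $-1+k$. It has exactly one zero above $x_A$, and this zero satisfies Equation (3.13).

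### 3.3 Experimental and Lattice Input

Ref. [14] extracted the $e/\mu$-averaged moments from Belle [23, 24] and Belle II [25] data, without assuming SM amplitudes:

$$F_L=0.520(5),\qquad A_{1c}=-0.176(9),\qquad \eta'=0.875(29),\qquad A_{\rm FB}=0.216(7).$$

These correspond to

$$(\Gamma_T,\Gamma_\chi,\Gamma_\ell,\Gamma_{\rm FB})/\Gamma=\big(0.480(5),\;0.352(18),\;0.4667(82),\;0.2880(93)\big). \tag{3.14}$$

For the normalisation we use the isospin-averaged branching fraction $5.03(11)\%$ from Table 2 of Ref. [21]. With $\tau(B^0)=1.517(4)$ ps, this gives $\Gamma=2.182(48)\times10^{-14}$ GeV. As in Ref. [2], we take $\eta_{\rm EW}=1.0066$ and apply no additional Coulomb factor.

The form factors come from the LQCD-only fits of Ref. [2], so they cannot be affected by NP in the data. Appendix A gives

$$(I_f,\,I_g,\,I_6)=(5.798,\;0.8326,\;4.229)\times10^{-12}\text{ GeV},\qquad \rho=0.48(25). \tag{3.15}$$

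Hence $b=1.452+1.088\rho=1.97(27)$, and the condition $b>1$ requires only $\rho>-0.42$. Heavy-quark symmetry independently gives $\rho>0$. In that limit, with $r=m_{D^*}/m_B$,

$$\frac{\tau_1^2}{\tau_2^2}=\frac{(1+r)^2(w-1)}{(1-r)^2(w+1)}\le1$$

throughout the physical region.

## 4 Results for $|V_{cb}|$ in the SM

The inputs of Ref. [2] give $\varepsilon^2=5.15\times10^{-4}$ for the isospin-averaged data, $6.11\times10^{-4}$ for $B^0$ and $16.08\times10^{-4}$ for $B^+$. That reference also reports joint fits to lattice and experimental data ("Type B"). These treat the total rate as a separate measurement and do not have this bias. They lie above the Type-A results in all 28 cases, which provides a test of Equation (3.11) with no free parameter.

| Data | HPQCD | JLQCD | FNAL/MILC | Combined |
|---|---|---|---|---|
| $B^0,B^+,e,\mu$ | 40.09 → 40.39 [40.46] | 40.45 → 40.75 [40.73] | 39.27 → 39.63 [39.73] | 39.97 → 40.28 [40.29] |
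| $B^0,B^+,e$ | 39.9 → 40.2 [40.4] | 40.2 → 40.5 [40.5] | 39.40 → 39.74 [39.84] | 40.00 → 40.30 [40.33] |
| $B^0,B^+,\mu$ | 40.2 → 40.5 [40.6] | 40.46 → 40.75 [40.7] | 39.64 → 39.99 [40.08] | 40.17 → 40.48 [40.52] |
| $B^0,e$ | 39.6 → 40.0 [40.1] | 39.6 → 39.9 [40.0] | 39.7 → 40.1 [40.1] | 40.07 → 40.42 [40.42] |
| $B^0,\mu$ | 39.3 → 39.6 [39.6] | 39.2 → 39.5 [39.4] | 39.3 → 39.7 [39.6] | 39.83 → 40.17 [40.08] |
| $B^+,e$ | 40.6 → 41.5 [41.5] | 40.8 → 41.6 [41.5] | 40.0 → 41.1 [41.0] | 40.5 → 41.5 [41.4] |
| $B^+,\mu$ | 41.2 → 42.2 [42.3] | 41.3 → 42.3 [42.4] | 40.7 → 41.7 [41.8] | 41.0 → 42.0 [42.0] |

**Table 1.** Values of $10^3|V_{cb}|$, shown as Type A → corrected [Type B]. The Type-A values and their $\chi^2$ are from Table 2 of Ref. [2], and the Type-B values are from its Table 4.

In the units of Table 1, the correction reduces the mean difference between the two fit types from $0.53$ to $0.02$. The largest difference falls from $1.1$ to $0.2$. The normalisation bias thus accounts for the systematic offset, including its larger size for $B^+$.

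The nominal fit has $\chi_A^2=29.9$, so $\kappa=1.01564$ and $k=0.150$. Equation (3.13) places the corrected iterated estimate between $0.04024$ and $0.04034$, a range much smaller than its uncertainty. We obtain

$$|V_{cb}|=0.04028(71)\quad(\mathcal B=4.90\%),\qquad |V_{cb}|=0.04081(71)\quad(\mathcal B=5.03\%). \tag{4.1}$$

The first value uses the branching fraction of Ref. [2] and the second that of Ref. [21]. The rescaling is valid because $x_*$ is proportional to $\Gamma^{\rm exp}$. The second value agrees with Belle's own joint fit [3], while keeping the Type-A separation between lattice and experimental data. Its distance from the inclusive result [1] is $1.4\sigma$, compared with $2.3\sigma$ for the value of Ref. [2].

## 5 New Physics in $B\to D^*\ell\bar\nu_\ell$

### 5.1 Results

Each estimator of Section 3.1 is a linear combination of the four ratios in Equation (3.14). Table 2 gives the coefficients, values and uncertainties.

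| | $\Gamma_T/\Gamma$ | $\Gamma_\chi/\Gamma$ | $\Gamma_\ell/\Gamma$ | $\Gamma_{\rm FB}/\Gamma$ | $10^3X$ | Moments | LQCD | $10^3\sqrt X$ |
|---|---|---|---|---|---|---|---|---|
| $X_+$ | 1.167 | −2.806 | 2.580 | 2.580 | 1.520(103) | 4.0% | 5.0% [11.6%] | 39.0(1.3) |
| $X_-$ | 2.765 | 5.760 | −10.457 | 10.457 | 1.486(187) | 11.2% | 5.2% [14.6%] | 38.6(2.4) |
| $X_0$ | 1.286 | 2.678 | 0 | 0 | 1.560(95) | 3.1% | 4.7% [9.4%] | 39.5(1.2) |
| $X_T$ | 3.291 | 0 | 0 | 0 | 1.580(75) | 1.0% | 4.1% [8.6%] | 39.7(0.9) |

**Table 2.** Coefficients of $10^3X$, results, and relative uncertainties on $X$. The totals also include 2.2% from $\Gamma$. Bracketed entries are the largest LQCD uncertainties, in linear propagation, for any correlation among the form-factor coefficients.

**All operators.** For Gaussian errors, Equation (3.5) implies that each end of the interval $[X_--\sigma_-,\,X_++\sigma_+]$ misses the true value with probability at most 16%. This holds whatever the Wilson coefficients are. Therefore

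$$0.0360\le|\widetilde V_{cb}|\le0.0403\quad(68\%\text{ CL}),\qquad |\widetilde V_{cb}|<0.0411\quad(95\%\text{ CL}). \tag{5.1}$$

The interval has width $4.2\times10^{-3}$, compared with $8.0\times10^{-3}$ in Equation (1.1). The difference $X_+-X_-$ is a sum of non-negative NP terms, and it is compatible with zero.

**No right-handed current.** For arbitrary simultaneous scalar and tensor couplings, Equation (3.8) gives

$$|\widetilde V_{cb}|=0.0395(12). \tag{5.2}$$

**All operators, with the LHCb constraints.** Writing $\widetilde C_i=C_i/C_{V_L}$, the first relation in Equation (3.6) reads

$$X_T=|\widetilde V_{cb}|^2\left(1-1.50\,{\rm Re}\,\widetilde C_{V_R}+|\widetilde C_{V_R}|^2+26.9\,|\widetilde C_T|^2\right). \tag{5.3}$$

The poorly constrained pseudoscalar coupling is absent. The most general LHCb fit gives ${\rm Re}\,\widetilde C_{V_R}=0.000(13)$, ${\rm Im}\,\widetilde C_{V_R}=0.009(18)$ and $|\widetilde C_T|=0.019(13)$ [11]. Treating these as uncorrelated, the bracket equals $1.010(25)$, and

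$$|\widetilde V_{cb}|=0.0396(11). \tag{5.4}$$

This result additionally assumes $e$–$\mu$ universality and inherits the heavy-quark parameterisation used by LHCb.

These central values lie below Equation (4.1) because the datasets differ. The Belle angular dataset alone has $F_L=0.477(17)$ [14], which gives $\sqrt{X_T}=0.0415$. Removing the bias therefore does not by itself settle the $|V_{cb}|$ puzzle.

### 5.2 Muon Mass and Correlations

As in the nominal fit of Ref. [2], we have treated the lepton-averaged data as massless. With $\mu=m_\ell/\sqrt{q^2}$, the mass multiplies $F$ by $(1-\mu^2)^2$ and replaces

$$H\to H+\mu\mathcal T,\qquad \mathcal T\to\mathcal T+\mu H,\qquad \mathcal P\to\mathcal P+\mu H_t$$

in Equation (2.2), where $H_t$ is the time-like amplitude. The quantities $n_\pm$ remain non-negative. Mass effects in the longitudinal sector, including all pseudoscalar interference, therefore cannot violate the bounds.

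In the transverse sector the rate-weighted mean of $\mu^2$ is $0.0025$ for muons. This shifts our values of $|\widetilde V_{cb}|$ by about 0.2% or less. The leading tensor interference is governed by

$$N_\pm=K\int F\mu\,(f\mp G)(\tau_2\pm\tau_1)\,dw,\qquad (N_+,N_-)=(0.88,\,0.28)\times10^{-12}\text{ GeV}.$$

In units of $X\,{\rm Re}\,\widetilde C_T^\mu$, and up to a common sign, it changes $\Gamma_T$ by $3(N_++N_-)$ and $\Gamma_\ell\mp\Gamma_{\rm FB}$ by $4N_\pm$. It leaves $\Gamma_\chi$ unchanged.

After the lepton average, the relative shifts of $\sqrt{X_+},\sqrt{X_-},\sqrt{X_0},\sqrt{X_T}$ have magnitudes $(0.08,\,0.31,\,0.05,\,0.13)\,|{\rm Re}\,\widetilde C_T^\mu|$. For $|\widetilde C_T^\mu|\le0.05$, each is below a third of the corresponding uncertainty.

The tables we use do not contain correlation matrices, and our quoted errors neglect correlations. This is the main limitation of the numerical results. With the most unfavourable LQCD correlations, the interval in Equation (5.1) becomes $[0.0348,\,0.0413]$, which is still narrower than Equation (1.1). The 95% limit would then weaken to $0.0428$. Correlations of magnitude up to $0.2$ between all pairs of moments would change their contribution to the error by at most about 25%.

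Finally, we take the published unfolded data at face value, although their efficiency corrections rely on SM simulation.

## 6 Summary and Conclusions

We have shown that four measured angular moments of $B\to D^*\ell\bar\nu_\ell$, the total rate and the transverse form factors bound $|V_{cb}C_{V_L}|$ from both sides. For massless leptons, the bounds hold exactly for any complex values of the five dimension-six coefficients, and they coincide in the SM.

Present data give $0.0360\le|V_{cb}C_{V_L}|\le0.0403$, about twice as precise as the existing all-operator determination. Without right-handed currents the result is $0.0395(12)$. With all operators, lepton universality and the LHCb constraints, it is $0.0396(11)$.

Within the SM, the offset between the two fit strategies of Ref. [2] is explained by a normalisation bias. Removing it and updating the branching fraction changes $0.03997(71)$ to $0.04081(71)$.

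The lower end of the all-operator interval is limited by the experimental moments, while LQCD gives the largest uncertainty on the upper end. Precise measurements of $J_{1s}+J_{2s}$ and $J_{6s}$ in bins of $w$ would replace the interval by the equality following from Equation (3.9).

## A Form-Factor Integrals

We use the quadratic Boyd–Grinstein–Lebed fits to LQCD data in Tables 1 and 5 of Ref. [2], with the outer functions and poles of its Appendix C. The coefficients $(a_0,a_1,a_2)$ are

$$
\begin{aligned}
f&:\ \big(0.01221(12),\ 0.0135(66),\ -0.16(26)\big), & g&:\ \big(0.03101(85),\ -0.061(26),\ -0.12(55)\big),\\
T_1&:\ \big(0.01355(36),\ -0.034(22),\ -0.13(48)\big), & T_2&:\ \big(0.003538(81),\ 0.0004(54),\ -0.09(15)\big).
\end{aligned}
$$

We take the isospin-averaged masses $m_B=5.2795$ GeV and $m_{D^*}=2.00856$ GeV, so that $K=1.9727\times10^{-12}\text{ GeV}^{-1}$. Setting $w=1+Wu$ with $W=0.50447$, the form factors at four nodes are:

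| $u$ | $z$ | $f$ [GeV] | $g$ [GeV$^{-1}$] | $T_1$ | $T_2$ |
|---|---|---|---|---|---|
| 0 | 0 | 5.836 | 0.3687 | 1.095 | 0.826 |
| 1/3 | 0.02018 | 5.310 | 0.2967 | 0.886 | 0.747 |
| 2/3 | 0.03884 | 4.849 | 0.2432 | 0.726 | 0.672 |
| 1 | 0.05617 | 4.444 | 0.2023 | 0.600 | 0.603 |

Each integral in Equation (3.2) is a prefactor times $\int_0^1\omega(u)h(u)\,du$, with $h$ smooth. We replace $h$ by its cubic interpolant through the four nodes and integrate exactly:

| | Prefactor | $\omega$ | $h$ | Node weights | Value [$10^{-12}$ GeV] |
|---|---|---|---|---|---|
| $I_f$ | $4rKW^{5/2}$ | $u^{1/2}(1-u)$ | $(w+1)^{1/2}f^2$ | .02771, .14545, .08312, .01039 | 5.798 |
| $I_6$ | $8rKW^3m_Bm_{D^*}$ | $u(1-u)$ | $(w+1)fg$ | .00833, .07500, .07500, .00833 | 4.229 |
| $I_g$ | $4rKW^{7/2}m_B^2m_{D^*}^2$ | $u^{3/2}(1-u)$ | $(w+1)^{3/2}g^2$ | .00284, .03996, .06394, .00755 | 0.8326 |
| $I_2$ | $16KW^{3/2}m_B^2(1-r^2)^2$ | $u^{1/2}$ | $(w+1)^{1/2}T_2^2$ | .03810, .17143, .34286, .11429 | 110.7 |
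| $I_1$ | $64KW^{5/2}m_{D^*}^2$ | $u^{3/2}$ | $(w+1)^{3/2}T_1^2$ | .01039, .02597, .25974, .10390 | 67.8 |

The muon-mass integrals of Section 5.2 are evaluated in the same way.

As a check on the masses and the interpolation, we repeat the calculation for the SM $\tau$ channel. In units of $10^{-12}|V_{cb}|^2$ GeV we find $\tfrac K2\bar J_{6s}=0.853$ and $\tfrac K2(2\bar J_{2s}-\bar J_3)=0.830$. The predictions in Appendix D of Ref. [2] correspond to $0.854$ and $0.830$.

One-standard-deviation changes of $(a_0,a_1,a_2)$ shift the integrals by the following percentages:

| Integral | Form factor | $a_0$ | $a_1$ | $a_2$ |
|---|---|---|---|---|
| $I_f$ | $f$ | 1.93 | 2.54 | 3.12 |
| $I_6$ | $f$ | 0.97 | 1.46 | 1.91 |
| $I_6$ | $g$ | 2.91 | 2.49 | 1.77 |
| $I_g$ | $g$ | 5.86 | 5.49 | 4.11 |
| $I_2$ | $T_2$ | 4.7 | 10.4 | 11.5 |
| $I_1$ | $T_1$ | 6.0 | 14.4 | 13.7 |

Each coefficient is varied coherently in all integrals. The resulting shifts of an estimator are added in quadrature for the nominal LQCD error in Table 2, and in absolute value for the bracketed error.
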